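\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\sV}{\mathcal{V}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{question}[thm]{Question}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
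\newtheorem{fact}[thm]{Fact}
\newtheorem{rem}[thm]{Remark}
\newtheorem{obs}[thm]{Observation}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{thm}
\renewcommand\thesubsection{\thesection.\Alph{subsection}}

\begin{document}

\title{Negativity of direct images of symmetric differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  For a semistable family over a curve, the direct images of relative $p$-forms and
  of relative pluricanonical forms are known to be nef. A problem of Viehweg and Zuo
  leads one to ask whether the same holds for symmetric differentials when the fibers
  have ample cotangent bundle. We answer this in the negative in every relative
  dimension greater than one, by exhibiting families for which the direct images of
  all symmetric powers have ample duals. We also prove that, among the Schur powers
  of the relative cotangent bundle that have no canonical factor, the exterior powers
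  are the only ones whose direct images are always nef.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $g : Z \to C$ be a semistable family of complex projective varieties over a smooth
projective curve, and let $\Delta \subset Z$ be the union of its singular fibers. If
the fibers are stable curves, Arakelov proved that $\omega_{Z/C}$ is nef, and used its
positivity to show that non-isotrivial families are rigid \cite{Ara71}. For fibers of
higher dimension the line bundle $\omega_{Z/C}$ is replaced by the vector bundle
$\Omega^1_{Z/C}(\log \Delta)$, and two kinds of tensors are known to remain positive.
By Hodge theory, the sheaves $g_* \Omega^p_{Z/C}(\log \Delta)$ are nef \cite{Gri70,
Fuj78, Kaw81}. By theorems of Kawamata and Viehweg, so are the sheaves $g_*
\omega_{Z/C}^{m}$ \cite{Kaw82, Vie83}.

Symmetric differentials are missing from this list, although they are closely tied to
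rigidity. If $\Omega^1_{Z/C}(\log \Delta)$ is ample, then Le Potier's vanishing
theorem \cite[Sect.~7.3]{Laz04} gives $H^1\bigl(Z, T_{Z/C}(-\log \Delta)\bigr) = 0$,
exactly as in Arakelov's argument. Viehweg and Zuo asked for a condition on the
cotangent bundle of a general fiber $F$ that forces rigidity, and more generally the
bigness of the logarithmic cotangent bundle of the base \cite[Problem~1.5(c)]{VZ02}.
They suggested ampleness of $\Omega^1_F$, in the hope that the positivity of symmetric
differentials on the fibers would be reflected on the base. The direct image version
of this hope reads as follows.

\begin{question}\label{q:main}
  Assume that the general fiber of $g$ has ample cotangent bundle. Are the sheaves
  $g_* \Sym^m \Omega^1_{Z/C}(\log \Delta)$ nef? Is $\Omega^1_{Z/C}(\log \Delta)$ nef,
  or at least weakly positive?
\end{question}

Positivity results for cotangent bundles are available for Kodaira fibrations and for
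towers of families of curves, see \cite{Sch86, Jab09}. We will answer
Question~\ref{q:main}, together with its analogue for all tensors without a canonical
factor. The following terminology is needed to state the results.

\begin{defn}
  A \emph{family} over a smooth connected projective curve $C$ is a flat projective
  morphism $f : X \to C$ whose general fiber is smooth and connected. It is
  \emph{semistable} if $X$ is smooth and all fibers are reduced divisors with simple
  normal crossings. A \emph{semistable model} of $f$ is a semistable family $g : Z \to
  C$ that is identified with $f$ over a dense open subset of $C$. A family is
  \emph{isotrivial} if, after a finite base change, it is a product over a dense open
  set.
\end{defn}

\begin{rem}
  Every family has a semistable model after a finite base change \cite{KKMS73}.
\end{rem}

\begin{defn}
  Let $g : Z \to C$ be a semistable family, $S \subset C$ its set of critical values
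  and $\Delta := g^{-1}(S)$. If $\lambda$ is a partition, with associated Schur functor
  $\bS^\lambda$, set
  $$
  \Omega^1_{Z/C}(\log \Delta) := \Omega^1_Z(\log \Delta)/g^*\Omega^1_C(\log S)
  \quad\text{and}\quad \sE_\lambda(g) := g_* \bS^\lambda \Omega^1_{Z/C}(\log \Delta).
  $$
\end{defn}

\begin{rem}
  Both sheaves are locally free. Our convention is that $\bS^{(m)} = \Sym^m$ and
  $\bS^{(1,\dots,1)} = \bigwedge^p$, where $p$ is the number of parts. If the fibers
  have dimension $n$, every Schur power of $\Omega^1_{Z/C}(\log \Delta)$ is a power of
  $\omega_{Z/C}$ times a Schur power whose partition has fewer than $n$ parts.
\end{rem}

\subsection{Statement of the main results}

Our first result says that, in the absence of a canonical factor, Hodge theory accounts
for all the positivity there is. Assuming that the fibers have ample cotangent bundle
does not help.

\begin{thm}\label{thm:class}
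  Let $n \geq 2$, and let $\lambda$ be a partition with $p$ parts, where $1 \leq p <
  n$. Then the following are equivalent.
  \begin{enumerate}
  \item\label{i:wedge} We have $\bS^\lambda = \bigwedge^p$.
  \item\label{i:all} The sheaf $\sE_\lambda(g)$ is nef for every semistable family $g$
    of relative dimension $n$.
  \item\label{i:ample} The sheaf $\sE_\lambda(g)$ is nef for every non-isotrivial
    semistable family $g$ of relative dimension $n$ whose general fiber has ample
    cotangent bundle.
  \end{enumerate}
\end{thm}

For symmetric powers, the expected sign is even reversed on a large class of families.
We write $\mu_{\max}$ for the largest slope of a non-zero subsheaf, with $\mu_{\max}(0)
= -\infty$.

\begin{thm}\label{thm:neg}
  Let $n \geq 2$, and let $X \subset C \times \P^{2n}$ be a family of $n$-dimensional
  subvarieties of $\P^{2n}$, not all equal. Assume that every fiber has only finitely
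  many singular points, all of embedding dimension less than $2n$. Then there is a
  number $\varepsilon > 0$ such that every semistable model $g : Z \to C$ satisfies
  $$
  \mu_{\max}\bigl( g_* \Sym^m \Omega^1_{Z/C}(\log \Delta) \bigr) \leq -\varepsilon m
  \quad\text{for all $m \geq 1$.}
  $$
\end{thm}

The hypotheses of Theorem~\ref{thm:neg} are preserved by finite base change, and they
hold for Lefschetz pencils of complete intersections. This has the following
consequence.

\begin{cor}\label{cor:main}
  For every $n \geq 2$ there is a non-isotrivial semistable family $g : Z \to C$ of
  relative dimension $n$ whose general fiber has ample cotangent bundle, and which has
  the following properties.
  \begin{enumerate}
  \item\label{c:dual} For every $m \geq 1$, the sheaf $g_* \Sym^m \Omega^1_{Z/C}(\log
    \Delta)$ is zero or has ample dual. It is non-zero for $m \gg 0$.
  \item\label{c:psef} The tautological line bundle on $\P\bigl(\Omega^1_{Z/C}(\log
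    \Delta)\bigr)$ is not pseudo-effective. In particular, neither
    $\Omega^1_{Z/C}(\log \Delta)$ nor $\Omega^1_Z(\log \Delta)$ is nef or weakly
    positive.
  \item\label{c:metric} Let $U \subset C \setminus S$ be a dense Zariski open set, and
    $h$ a Finsler pseudo-metric on $T_{Z/C}|_{g^{-1}(U)}$ that is bounded above by the
    Kobayashi--Royden metrics of the fibers. If $\log h$ is plurisubharmonic or
    identically $-\infty$, then $h = 0$.
  \end{enumerate}
\end{cor}

Statement~(\ref{c:metric}) should be compared with the plurisubharmonic variation of
the Poincar\'e metric \cite{Bru03} and of the K\"ahler--Einstein volume form
\cite{Schu12}.

The closest earlier results that we know of concern a single variety. An
$n$-dimensional submanifold of $\P^N$ has no symmetric differentials if $N < 2n$. This
is due to Sakai \cite{Sak79} for complete intersections and to Schneider \cite{Sch92}
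in general; see \cite{BR90} for other Schur powers. Bogomolov and de Oliveira explained
such vanishing by the fibers of the tangent map \cite{BO08}. We use their idea in the
first case where the vanishing fails, $N = 2n$, and apply it to the tangent map of the
whole family. The proof of Theorem~\ref{thm:class} also uses complete intersections of
Fermat type, which are a well-known source of symmetric differentials \cite{Bro16,
DR24}. Fibers with ample cotangent bundle are supplied by the solution of Debarre's
conjecture \cite{BD18, Xie18}.

\begin{rem}
  We do not settle \cite[Problem~1.5(c)]{VZ02} itself. Our results show that it cannot
  be solved by extending the positivity theorems of Arakelov or of Kawamata and Viehweg
  to symmetric differentials. Nor do we classify the partitions with exactly $n$
  parts; Section~\ref{sec:general} shows that positivity fails for infinitely many of
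  them as well.
\end{rem}

\subsection{Outline of the paper}

All varieties are defined over $\C$.

Part~1 collects the tools. In Section~\ref{sec:test} we explain how a curve along which
the relative tangent bundle has positive directions produces negative quotients of
$\sE_\lambda(g)$. In Section~\ref{sec:ci} we construct tensor fields on complete
intersections. Part~2 contains the proofs of Theorem~\ref{thm:class},
Theorem~\ref{thm:neg} and Corollary~\ref{cor:main}, in
Sections~\ref{sec:class}--\ref{sec:pencil} respectively.

\part{TECHNIQUES}

\section{Tensor fields and test curves}\label{sec:test}

In this section $f : X \to C$ is a family, and $X^\circ \subset X$ denotes the open set
where $f$ is smooth.

\subsection{Schur functors}

If $E$ is a vector space and $\lambda$ has at most $\dim E$ parts, then $\bS^\lambda E$
is a non-zero irreducible representation of $\GL(E)$. We write $|\lambda|$ for the sum
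of the parts of $\lambda$.

\begin{lem}\label{lem:schur}
  Let $\lambda$ be a partition with $p$ parts, and $s \in \bS^\lambda E$ a non-zero
  element.
  \begin{enumerate}
  \item\label{s:eval} If $v : E \to \C^p$ is a general linear map, then
    $\bS^\lambda(v)(s) \neq 0$.
  \item\label{s:pieri} Let $\lambda'$ be a partition with at most $\dim E$ parts,
    obtained from $\lambda$ by adding one box. Then there is an element $e \in E$ such
    that $s \otimes e$ has non-zero image under the Pieri projection $\bS^\lambda E
    \otimes E \to \bS^{\lambda'} E$.
  \end{enumerate}
\end{lem}
\begin{proof}
  The elements annihilated by all maps $\bS^\lambda(v)$ form a subrepresentation of
  $\bS^\lambda E$. It is a proper one, because a surjection $v$ induces a surjection
  onto $\bS^\lambda \C^p \neq 0$. Hence it is zero, and (\ref{s:eval}) follows since
  non-vanishing is an open condition on $v$. In the same way, the elements $s$ for
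  which $s \otimes E$ maps to zero form a proper subrepresentation. This
  gives~(\ref{s:pieri}).
\end{proof}

\subsection{Change of model}

We will never need to know what the singular fibers of a semistable model look like.
The reason is the next lemma.

\begin{lem}\label{lem:model}
  Let $g : Z \to C$ be a semistable model of $f$. Then the evaluation map, which is
  defined over a dense open subset of $C$, extends to a morphism of sheaves
  $$
  f^* \sE_\lambda(g)|_{X^\circ} \longrightarrow \bS^\lambda \Omega^1_{X^\circ/C}.
  $$
\end{lem}
\begin{proof}
  Since $X^\circ$ is smooth and $Z$ is projective, the birational map $X^\circ
  \dashrightarrow Z$ is a morphism $\phi : X^1 \to Z$ on an open set whose complement
  in $X^\circ$ has codimension at least two. Logarithmic forms pull back to logarithmic
  forms, so we obtain a map
  $$
  \phi^* \Omega^1_{Z/C}(\log \Delta) \longrightarrow \Omega^1_{X^1}\bigl(\log
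  f^{-1}(S)\bigr) / f^* \Omega^1_C(\log S) = \Omega^1_{X^1/C}.
  $$
  The equality holds because $f$ is smooth on $X^1$. Apply $\bS^\lambda$ and compose
  with the pull-back of $g^* \sE_\lambda(g) \to \bS^\lambda \Omega^1_{Z/C}(\log
  \Delta)$. This defines the required morphism on $X^1$. As both sheaves are locally
  free, it extends to $X^\circ$.
\end{proof}

\subsection{Test curves}

\begin{defn}
  A \emph{test curve of rank $p$} for $f$ consists of a smooth connected projective
  curve $\Gamma$, a morphism $\gamma : \Gamma \to X^\circ$, a line bundle $\sA$ of
  positive degree on $\Gamma$, and a morphism of sheaves $\tau : \sA^{\oplus p} \to
  \gamma^* T_{X^\circ/C}$.
\end{defn}

\begin{obs}\label{obs:ev}
  Let $g$ be a semistable model of $f$. Lemma~\ref{lem:model} and the map
  $\bS^\lambda(\tau^\vee)$ associate with every test curve a morphism
  \begin{equation}\label{eq:ev}
    (f \circ \gamma)^* \sE_\lambda(g) \longrightarrow \bS^\lambda \C^p \otimes
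    \sA^{-|\lambda|}.
  \end{equation}
  The target is a sum of line bundles of negative degree. If \eqref{eq:ev} is not zero,
  then $\sE_\lambda(g)$ is therefore not nef.
\end{obs}

All our test curves come from the Euler sequence.

\begin{obs}\label{obs:euler}
  Via the map $\C^{N+1} \otimes \O_{\P^N}(1) \to T_{\P^N}$, a non-zero vector $b \in
  \C^{N+1}$ defines a morphism $\tau_b : \O_{\P^N}(1) \to T_{\P^N}$. At a point $x \neq
  [b]$, its image is the direction of the line joining $x$ and $[b]$. If $F \subset
  \P^N$ is smooth at $x$, then $\tau_b$ takes values in $T_x F$ if and only if $[b]$
  lies in the embedded tangent space $\bT_x F \subset \P^N$.
\end{obs}

\section{Complete intersections}\label{sec:ci}

\subsection{Ample cotangent bundles and general position}

We use the theorem of Brotbek and Darondeau in the following form; see also
\cite{Xie18}.

\begin{fact}[\cite{BD18}]\label{fact:BD}
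  Let $M$ be a smooth projective variety of dimension $2n$, and $\O_M(1)$ a very ample
  line bundle. If $e$ is sufficiently large, then the intersection of $n$ general
  members of $|\O_M(e)|$ has ample cotangent bundle.
\end{fact}

The next lemma will allow us to move such a complete intersection while keeping it
smooth along a given section.

\begin{lem}\label{lem:bertini}
  Let $\sK \to \sQ$ be a surjection of vector bundles on $\P^1$, with $\rank \sQ > n$.
  Let $G_1, \dots, G_n$ be elements of the fiber of $\sK$ at $0$ whose images in the
  fiber of $\sQ$ are linearly independent. For $l \gg 0$, the $G_i$ extend to sections
  of $\sK(l \cdot \infty)$ whose images in $\sQ(l \cdot \infty)$ are linearly
  independent at every point of $\P^1$.
\end{lem}
\begin{proof}
  Let $A$ be the affine space of all $n$-tuples of sections with the given values at
  $0$. If $l \gg 0$, then for every $t \neq 0$ the space $A$ surjects onto the space of
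  $n$-tuples in the fiber of $\sQ(l \cdot \infty)$ at $t$. The linearly dependent
  tuples have codimension $\rank \sQ - n + 1 \geq 2$. As $t$ varies in a curve, the
  elements of $A$ that become dependent somewhere lie in a proper closed subset.
\end{proof}

\subsection{Tensor fields on complete intersections of Fermat type}

\begin{notation}\label{not:fermat}
  Fix integers $k, d \geq 2$. Products and powers of vectors in $\C^{k+3}$ are taken
  coordinate by coordinate. Let $\Gr$ be the Grassmannian of subspaces $\Lambda \subset
  \C^{k+3}$ of dimension $k+1$, and consider the schemes
  $$
  F_\Lambda := \bigl\{ [a] \in \P^{k+2} \,\big|\, a^d \in \Lambda \bigr\},
  $$
  each of which is cut out by two equations of degree $d$. Their differentials are
  linearly independent at a point $[a] \in F_\Lambda$ if and only if
  \begin{equation}\label{eq:transv}
    \Lambda + a^{d-1} \cdot \C^{k+3} = \C^{k+3}.
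  \end{equation}
  In this case, the embedded tangent space is
  \begin{equation}\label{eq:tgt}
    \bT_{[a]} F_\Lambda = \bigl\{ [b] \,\big|\, a^{d-1} b \in \Lambda \bigr\}.
  \end{equation}
  Let $\Gr^\circ \subset \Gr$ be the open set where no Pl\"ucker coordinate vanishes.
  If $\Lambda \in \Gr^\circ$, every non-zero vector of $\Lambda$ has at least three
  non-zero coordinates, and any two coordinate vectors span a complement of $\Lambda$.
  Thus \eqref{eq:transv} holds everywhere, and $F_\Lambda$ is smooth and connected of
  dimension $k$.
\end{notation}

\begin{prop}\label{prop:fermat}
  Let $\lambda$ be a partition with $k-1$ parts and $\lambda_1 \geq 2$, and set $d :=
  (k+3) \cdot |\lambda|$. Then $H^0\bigl(F_\Lambda, \bS^\lambda
  \Omega^1_{F_\Lambda}\bigr) \neq 0$ for every $\Lambda \in \Gr^\circ$.
\end{prop}
\begin{proof}
  Let $L \cong \P^k$ be the projective space of lines in $\Lambda$. The coordinate
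  hyperplanes cut out a simple normal crossing divisor $D \subset L$ with $k+3$
  components. Set $E := \Omega^1_L(\log D)$. The logarithmic conormal sequence of $L
  \subset \P^{k+2}$ reads
  \begin{equation}\label{eq:steiner}
    0 \to \O_L(-1)^{\oplus 2} \to \O_L^{\oplus (k+2)} \to E \to 0,
  \end{equation}
  compare \cite{DK93}. In particular, $E$ is globally generated and $\det E = \O_L(2)$.

  We first consider the partition $\mu := (2, 1, \dots, 1)$ with $k-1$ parts. Since $E
  \otimes \bigwedge^{k-1} E = \bS^\mu E \oplus \det E$, the bundle $(\bS^\mu E)(-1)$ is
  isomorphic to $\End_0(E)(1)$, where $\End_0$ stands for the trace-free endomorphisms.
  Sequence~\eqref{eq:steiner} gives
  $$
  h^0\bigl(E(1)\bigr) = k(k+3), \qquad h^0\bigl(E(2)\bigr) = \tfrac12 k(k+1)(k+4),
  $$
  and it identifies $\Hom\bigl(E, E(1)\bigr)$ with the kernel of a linear map
  $$
  H^0\bigl(E(1)\bigr)^{\oplus(k+2)} \to H^0\bigl(E(2)\bigr)^{\oplus 2}.
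  $$
  This kernel has dimension at least $k(k+2)(k+3) - k(k+1)(k+4) = 2k$. The scalar
  homomorphisms account for $k+1$ dimensions. Hence $h^0\bigl((\bS^\mu E)(-1)\bigr)
  \geq k-1 > 0$.

  By assumption, $\lambda$ is obtained from $\mu$ by adding boxes one at a time. Since
  $E$ is globally generated, repeated use of Lemma~\ref{lem:schur}(\ref{s:pieri}) shows
  that $(\bS^\lambda E)(-1)$ has a non-zero section $\sigma$.

  Finally, let $\phi : F_\Lambda \to L$ be the finite morphism $[a] \mapsto [a^d]$, and
  $R \in |\O_{F_\Lambda}(k+3)|$ the divisor defined by the product of the coordinates.
  The bundle $E$ is generated by the logarithmic differentials of quotients of
  coordinates. These pull back to forms with at most simple poles along $R$. We obtain
  an inclusion $\phi^* E \subset \Omega^1_{F_\Lambda}(k+3)$, and $\phi^*\sigma$ becomes
  a non-zero section of
  $$
  \bigl(\bS^\lambda \Omega^1_{F_\Lambda}\bigr)\bigl((k+3)|\lambda| - d\bigr) =
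  \bS^\lambda \Omega^1_{F_\Lambda}.
  $$
  This proves the proposition.
\end{proof}

\part{PROOFS OF THE MAIN RESULTS}

\section{Partitions with fewer than $n$ parts}\label{sec:class}

In this section we prove Theorem~\ref{thm:class}. The implication (\ref{i:all})
$\Rightarrow$ (\ref{i:ample}) is trivial, and (\ref{i:wedge}) $\Rightarrow$
(\ref{i:all}) is the following standard result.

\begin{fact}[\cite{Ste76}, \cite{Kaw81}, \cite{FFS14}]
  If $g : Z \to C$ is semistable, then $g_* \Omega^p_{Z/C}(\log \Delta)$ is the step
  $F^p$ of the Hodge filtration on the canonical extension of the variation of Hodge
  structure $R^p g_* \C|_{C \setminus S}$. This bundle is nef.
\end{fact}

It remains to prove (\ref{i:ample}) $\Rightarrow$ (\ref{i:wedge}). For the rest of the
section we assume that $\lambda_1 \geq 2$, and construct a family for which
$\sE_\lambda$ is not nef. We use Notation~\ref{not:fermat} with
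$$
k := p+1 \leq n \quad\text{and}\quad d := (k+3) \cdot |\lambda|,
$$
and we set $r := 2n-k \geq n$. The fiber over $0 \in \P^1$ is chosen first. The family
is then built around a prescribed test curve.

\subsection{Choice of one fiber}\label{ssec:fiber}

Choose $\Lambda_0$ in a dense open subset of $\Gr^\circ$ on which $h^0(F_\Lambda,
\bS^\lambda \Omega^1_{F_\Lambda})$ is constant, and write $F_0 := F_{\Lambda_0}$. By
Proposition~\ref{prop:fermat} there is a non-zero section $s_0$ of $\bS^\lambda
\Omega^1_{F_0}$. By Grauert's theorem, $s_0$ extends to a relative tensor field $s$ on
the family of the $F_\Lambda$ over a Zariski neighborhood of $\Lambda_0$.

The product $F_0 \times \P^r$ has dimension $2n$. Since $F_0$ is projectively normal,
Fact~\ref{fact:BD} gives forms $G_1, \dots, G_n$ of some bidegree $(e,e)$ on $\P^{k+2}
\times \P^r$ that cut out a smooth connected $n$-fold
$$
W_0 \subset F_0 \times \P^r
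$$
with ample cotangent bundle. The projection $W_0 \to F_0$ is surjective because $r \geq
n$. Choose a general point $w_0 = ([a], [c]) \in W_0$. Then all coordinates of $a$ are
non-zero, the projection is smooth at $w_0$, and the pull-back of $s_0$ to $W_0$ does
not vanish at $w_0$.

Next, choose general tangent vectors $v_1, \dots, v_p \in T_{w_0} W_0$. Their images in
$T_{[a]} F_0$ are linearly independent. By Lemma~\ref{lem:schur}(\ref{s:eval}), the map
$\bS^\lambda (T_{w_0} W_0)^\vee \to \bS^\lambda \C^p$ that they define does not
annihilate the pull-back of $s_0$. Using the Euler sequences and the representatives
$a$ and $c$, we represent $v_i$ by a pair $(b_i, c_i) \in \C^{k+3} \oplus \C^{r+1}$.

\subsection{Moving the Fermat variety}

By \eqref{eq:tgt}, the $k$ vectors $a^d, a^{d-1} b_1, \dots, a^{d-1} b_p$ lie in
$\Lambda_0$. They are linearly independent, since $a, b_1, \dots, b_p$ are. Complete
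them to a basis of $\Lambda_0$ by a general vector $y$. All coordinates of $y$ are
non-zero.

Choose general vectors $a' \in \C^{k+3}$ and $c' \in \C^{r+1}$. For $t = [t_0 : t_1] \in
\P^1$, set
$$
a(t) := t_0 a + t_1 a', \qquad c(t) := t_0 c + t_1 c', \qquad w(t) := \bigl([a(t)],
[c(t)]\bigr).
$$
We write $0$ for the point $[1:0]$, so that $w(0) = w_0$. For every $t$, at most one
coordinate of $a(t)$ vanishes. For $t$ near $0$, the vectors
$$
y, \quad a(t)^d, \quad a(t)^{d-1} b_1, \quad \dots, \quad a(t)^{d-1} b_p
$$
span a subspace $\Lambda_t$ of dimension $k+1$. The map $t \mapsto \Lambda_t$ extends
to a morphism $\P^1 \to \Gr$. By continuity, $\Lambda_t$ contains the displayed vectors
for \emph{every} $t \in \P^1$. Let $\sF \subset \P^1 \times \P^{k+2}$ be the scheme with
fibers $F_{\Lambda_t}$, set $M := \sF \times \P^r$, and view $w$ as a section of $M \to
\P^1$.

\begin{claim}\label{claim:M}
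  The morphism $M \to \P^1$ is smooth of relative dimension $2n$ along $w$. There is a
  morphism $\tau : \O_{\P^1}(1)^{\oplus p} \to w^* T_{M/\P^1}$ whose value at $0$ is
  given by $v_1, \dots, v_p$.
\end{claim}
\begin{proof}
  The subspace $a(t)^{d-1} \cdot \C^{k+3}$ is either everything or a coordinate
  hyperplane. As $y \in \Lambda_t$ lies in no coordinate hyperplane, \eqref{eq:transv}
  holds at $a(t)$ for every $t$. The first statement follows from the Jacobian
  criterion. By \eqref{eq:tgt}, the points $[b_i]$ lie in $\bT_{[a(t)]} F_{\Lambda_t}$
  for every $t$. Both components of $w$ are linear embeddings of $\P^1$, so that
  Observation~\ref{obs:euler} turns each pair $(b_i, c_i)$ into a morphism
  $\O_{\P^1}(1) \to w^* T_{M/\P^1}$. Together, they define $\tau$.
\end{proof}

\subsection{Moving the complete intersection}

Write $T := w^* T_{M/\P^1}$, and let $\sV \subset T$ be the saturation of the image of
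$\tau$. This is a subbundle of rank $p$ whose fiber at $0$ is spanned by the $v_i$.

\begin{claim}\label{claim:X}
  There is a subvariety $X \subset M$ such that $f : X \to \P^1$ is a family with fiber
  $W_0$ over $0$, the section $w$ lies in the locus $X^\circ$ where $f$ is smooth, and
  $\sV \subset w^* T_{X^\circ/\P^1}$.
\end{claim}
\begin{proof}
  Let $V$ be the space of forms of bidegree $(e,e)$, let $\sL := w^* \O(e,e)$, and let
  $\sK'$ be the kernel of the evaluation $V \otimes \O_{\P^1} \to \sL$. Since $\O(e,e)$
  is very ample, differentiation along the fibers of $M$ gives a surjection $\sK' \to
  T^\vee \otimes \sL$. Let $\sK \subset \sK'$ be the preimage of the subbundle
  $$
  \sQ := (T/\sV)^\vee \otimes \sL.
  $$
  Then $\rank \sQ = 2n-p > n$. The forms $G_i$ lie in the fiber of $\sK$ at $0$, and
  their images in $\sQ$ are linearly independent there. Extend them to sections of
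  $\sK(l \cdot \infty)$ as in Lemma~\ref{lem:bertini}.

  These sections are forms of multidegree $(l,e,e)$ on $\P^1 \times \P^{k+2} \times
  \P^r$. Let $W \subset M$ be their common zero scheme. It contains $w$. By the
  Jacobian criterion, $W \to \P^1$ is smooth of relative dimension $n$ along $w$ and
  along the fiber $W_0$, and its relative tangent bundle along $w$ contains $\sV$. By
  properness, $W$ is smooth with connected fibers over a Zariski neighborhood $U$ of
  $0$. Let $X$ be the closure of $W|_U$. This is an irreducible component of $W$ that
  contains $w$. Since $W$ is smooth along $w$, it agrees with $X$ near $w$.
\end{proof}

\subsection{End of proof}

By Claims~\ref{claim:M} and \ref{claim:X}, the section $w$ and the map $\tau$ form a
test curve of rank $p$ for $f$. The general fiber of $f$ has ample cotangent bundle,
because $W_0$ does and ampleness is an open condition. Over a neighborhood of $0$, the
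tensor field $s$ pulls back to a section of $\bS^\lambda \Omega^1_{X/\P^1}$. By the
choices made in Section~\ref{ssec:fiber}, the restriction of this section to $w$ has
non-zero image under $\bS^\lambda(\tau^\vee)$ at $0$, and hence at the general point of
$\P^1$.

Now let $\nu : C \to \P^1$ be any finite cover, and $g : Z \to C$ any semistable model
of $X \times_{\P^1} C$. The test curve and the tensor field pull back to $C$, and the
tensor field defines a section of $\sE_\lambda(g)$ over a dense open set. It follows
that the morphism
$$
\sE_\lambda(g) \longrightarrow \bS^\lambda \C^p \otimes \nu^* \O_{\P^1}(-|\lambda|)
$$
of Observation~\ref{obs:ev} is not zero, so $\sE_\lambda(g)$ is not nef.

If $f$ were isotrivial, we could take $g$ to be a product family, for which
$\sE_\lambda(g)$ is trivial. So $f$ is not isotrivial, and any semistable model of a
base change of $f$ violates~(\ref{i:ample}). Theorem~\ref{thm:class} is proved. \qed

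\section{Families of $n$-folds in $\P^{2n}$}\label{sec:neg}

In this section $f : X \to C$ satisfies the assumptions of Theorem~\ref{thm:neg}. We
show that test curves exist through a general tangent direction of a general fiber.

\begin{notation}
  Let $\bT \subset X \times \P^{2n}$ be the closed set of pairs $(x,P)$ such that $P$
  lies in the embedded Zariski tangent space, at $x$, of the fiber through $x$. Its
  part over $X^\circ$ is a $\P^n$-bundle $\bT^\circ$, which is smooth and irreducible
  of dimension $2n+1$. Let $\pi : \bT \to \P^{2n}$ be the projection, and consider the
  map
  $$
  \rho : \bT^\circ \to C \times \P^{2n}, \qquad (x,P) \mapsto \bigl(f(x), P\bigr)
  $$
  between varieties of the same dimension.
\end{notation}

\begin{lem}\label{lem:polar}
  Through a general point $(x,P) \in \bT^\circ$ there passes an irreducible complete
  curve $\Gamma \subset \bT^\circ \cap \pi^{-1}(P)$. More precisely, the following
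  holds.
  \begin{enumerate}
  \item\label{p:vert} If $\rho$ is not generically finite, then $\Gamma$ can be chosen
    in a fiber of $\rho$.
  \item\label{p:hor} If $\rho$ is generically finite, then the general fiber of $\pi$
    is a smooth projective curve contained in $\bT^\circ$. Its components dominate $C$.
    Their degree over $C$ and the degree of the pull-back of $\O_X(1)$ are the same for
    all components of all general fibers.
  \end{enumerate}
\end{lem}
\begin{proof}
  The map $\rho$ is projective over the open subset of $C$ where $f$ is smooth. This
  implies~(\ref{p:vert}).

  In case~(\ref{p:hor}), the map $\pi$ is dominant. The set $\pi(\bT \setminus
  \bT^\circ)$ is the union of the embedded tangent spaces at the finitely many singular
  points of fibers, and by assumption these are proper linear subspaces of $\P^{2n}$.
  Over their complement, $\bT^\circ$ is thus projective. By generic smoothness there is
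  a dense open set $B \subset \P^{2n}$ such that $\pi^{-1}(B) \subset \bT^\circ$ is
  smooth and projective of relative dimension one over $B$. Let $\pi^{-1}(B) \to B' \to
  B$ be the Stein factorization. The components of the fibers of $\pi$ are the fibers
  of a smooth family over the irreducible variety $B'$, so their degrees are constant.
  The component through a general point is not contracted by $\rho$, so its degree over
  $C$ is positive.
\end{proof}

\begin{obs}\label{obs:polar}
  Replace the curve $\Gamma$ of Lemma~\ref{lem:polar} by its normalization, let $\gamma
  : \Gamma \to X^\circ$ be the projection, and set $\sA := \gamma^* \O_X(1)$. Since the
  fibers of $f$ are not all equal, $X \to \P^{2n}$ is generically finite onto its
  image. The map $\gamma$ is not constant and its image contains a general point of
  $X$, so that $\deg \sA > 0$. By Observation~\ref{obs:euler}, the point $P$ defines a
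  morphism $\tau : \sA \to \gamma^* T_{X^\circ/C}$. We have found a test curve of rank
  one.

  At $(x,P)$, the image of $\tau$ is the direction of the line joining $x$ and $P$.
  Assigning this direction to $(x,P)$ gives a dominant rational map from $\bT^\circ$ to
  the space of lines in $T_{X^\circ/C}$.
\end{obs}

\begin{proof}[Proof of Theorem~\ref{thm:neg}]
  Let $m \geq 1$ be such that $\sE_{(m)}(g) \neq 0$, and let $\sG \subset \sE_{(m)}(g)$
  be the maximal destabilizing subsheaf. It is semistable of slope $\mu(\sG) =
  \mu_{\max}\bigl(\sE_{(m)}(g)\bigr)$. A non-zero local section of $\sG$ does not vanish
  on a general tangent direction of a general fiber. For the test curve of
  Observation~\ref{obs:polar} through a general point $(x,P)$, the map \eqref{eq:ev}
  therefore restricts to a non-zero morphism
  $$
  (f \circ \gamma)^* \sG \longrightarrow \sA^{-m}.
  $$
  In case~(\ref{p:vert}) of Lemma~\ref{lem:polar} the source is a trivial bundle, which
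  is absurd. In that case all $\sE_{(m)}(g)$ vanish, and there is nothing to prove.

  In case~(\ref{p:hor}) the morphism $f \circ \gamma$ is finite. In characteristic
  zero, the pull-back of a semistable bundle under a finite morphism of curves is
  semistable. Hence
  $$
  \deg(f \circ \gamma) \cdot \mu(\sG) \leq -m \cdot \deg \sA.
  $$
  By Lemma~\ref{lem:polar}, the positive number $\varepsilon := \deg \sA / \deg(f \circ
  \gamma)$ does not depend on the general point $(x,P)$. In particular it is
  independent of $m$ and of $g$.
\end{proof}

\section{Lefschetz pencils}\label{sec:pencil}

\begin{notation}\label{not:pencil}
  Fix $n \geq 2$, and let $d$ be so large that Fact~\ref{fact:BD} applies to
  hypersurfaces of degree $d$ in $\P^{2n}$. Let $Y \subset \P^{2n}$ be the intersection
  of $n-1$ general hypersurfaces of degree $d$, and choose a general pencil in
  $|\O_Y(d)|$. Its general member has ample cotangent bundle. Let $\nu : C \to \P^1$ be
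  a finite cover of degree $\delta$ such that the pulled back family $X \subset C
  \times \P^{2n}$ has a semistable model $g : Z \to C$.
\end{notation}

The pencil is a Lefschetz pencil, so the fibers of $X$ have only isolated singular
points. Their embedding dimension is $n+1$, which is less than $2n$ precisely because
$n \geq 2$. Thus Theorem~\ref{thm:neg} applies. Since $\sE_{(m)}(g) \neq 0$ for $m \gg
0$, its proof shows that we are in case~(\ref{p:hor}) of Lemma~\ref{lem:polar}.

\begin{lem}\label{lem:eps}
  The test curves of Observation~\ref{obs:polar} satisfy
  $$
  \varepsilon = \frac{\deg \sA}{\deg (f \circ \gamma)} = \delta \cdot \Bigl( \frac1d +
  \frac1{d-1} \Bigr).
  $$
\end{lem}
\begin{proof}
  On $C \times \P^{2n}$, let $H$ be the hyperplane class and $\Phi$ the class of a
  fiber over $C$. The general fiber $\pi^{-1}(P)$ is cut out, as a scheme, by the $n$
  equations of $X$ and by their derivatives in the direction $P$. Its class is
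  therefore
  $$
  \bigl(d(d-1)H^2\bigr)^{n-1} \cdot (dH + \delta\Phi) \cdot \bigl((d-1)H +
  \delta\Phi\bigr).
  $$
  The ratio of its intersection numbers with $H$ and with $\Phi$ is $\delta(2d-1)/
  \bigl(d(d-1)\bigr)$. By Lemma~\ref{lem:polar}, every component has the same ratio.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
  We use the family $g$ of Notation~\ref{not:pencil}. A vector bundle on a complex
  curve is ample if all its non-zero quotient bundles have positive degree
  \cite{Har71}. Statement~(\ref{c:dual}) therefore follows from Theorem~\ref{thm:neg}.
  It holds for every choice of $\nu$ and of the semistable model, so $g$ is not
  isotrivial.

  For~(\ref{c:psef}), let $\xi$ be the tautological class on
  $\P\bigl(\Omega^1_{Z/C}(\log \Delta)\bigr)$, and $\Phi$ the class of a fiber over
  $C$. As $\xi$ is ample on the general fiber, $\xi + l\Phi$ is big for some $l > 0$.
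  Suppose that $\xi$ is pseudo-effective. Taking convex combinations, we see that $\xi
  + \eta\Phi$ is big for every small rational number $\eta > 0$. For $m$ large and
  divisible, $\sE_{(m)}(g)$ then contains a line bundle of degree $-\eta m$. If $\eta <
  \varepsilon$, this contradicts Theorem~\ref{thm:neg}. The remaining assertions hold
  because nefness and weak positivity pass to quotients, and imply that the
  tautological class is pseudo-effective.

  For~(\ref{c:metric}), assume that $h \neq 0$. Since $\log h$ is plurisubharmonic, the
  zero set of $h$ has measure zero. We may shrink $U$ so that $X$ and $Z$ agree over
  $U$. By Observation~\ref{obs:polar}, there is a test curve such that $h \circ \tau$
  is not identically zero on $\Gamma_U := (f \circ \gamma)^{-1}(U)$. If $\sigma$ is a
  local frame of $\sA$, then $\log h(\tau(\sigma))$ is subharmonic on $\Gamma_U$.

  This function is bounded above near the finitely many points of $\Gamma \setminus
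  \Gamma_U$. Indeed, near a point of $X^\circ$ the morphism $f$ is the projection from
  the product of a disc and a polydisc. There, the Kobayashi--Royden metrics of the
  fibers are bounded above by that of the polydisc. The functions $\log
  h(\tau(\sigma))$ thus extend subharmonically, and define a singular metric of
  non-positive curvature on $\sA$. This contradicts $\deg \sA > 0$.
\end{proof}

\section{Generalizations}\label{sec:general}

A canonical factor does not restore positivity if it is small compared with the rest of
the tensor. For $a, b \geq 1$, consider the partition $\lambda = (a+b, b, \dots, b)$
with $n$ parts, so that
$$
\sE_\lambda(g) = g_* \bigl( \Sym^a \Omega^1_{Z/C}(\log \Delta) \otimes \omega_{Z/C}^b
\bigr).
$$

\begin{thm}
  Let $g$ and $d$ be as in Notation~\ref{not:pencil}. If $a \geq (n+1) \cdot d \cdot
  b$, then $\sE_\lambda(g)$ is zero or has ample dual. For fixed $b$, it is non-zero
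  for $a \gg 0$.
\end{thm}
\begin{proof}
  Non-vanishing follows from the ampleness of the cotangent bundle of a general fiber.
  By adjunction, $\omega_{X/C}$ has class $(nd-2n-1)H + \delta\Phi$. If $\sG$ is the
  maximal destabilizing subsheaf of $\sE_\lambda(g)$, then Lemma~\ref{lem:model} and a
  general test curve as in Observation~\ref{obs:polar} give a non-zero morphism
  $$
  (f \circ \gamma)^* \sG \longrightarrow \sA^{-a} \otimes \gamma^* \omega_{X/C}^b.
  $$
  By Lemma~\ref{lem:eps} we have $\delta < d\varepsilon$. Semistability therefore
  implies that
  $$
  \mu(\sG) \leq -a\varepsilon + b\bigl((nd-2n-1)\varepsilon + \delta\bigr) <
  \varepsilon \bigl( (n+1)db - a \bigr) \leq 0,
  $$
  and we conclude by \cite{Har71}.
\end{proof}

\begin{thebibliography}{KKMS73}

\bibitem[Ara71]{Ara71} S.~J. Arakelov, \emph{Families of algebraic curves with fixed
  degeneracies}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{35} (1971).

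\bibitem[BO08]{BO08} F.~Bogomolov and B.~de Oliveira, \emph{Symmetric tensors and
  geometry of $\P^N$ subvarieties}, Geom. Funct. Anal. \textbf{18} (2008).

\bibitem[Bro16]{Bro16} D.~Brotbek, \emph{Symmetric differential forms on complete
  intersection varieties and applications}, Math. Ann. \textbf{366} (2016).

\bibitem[BD18]{BD18} D.~Brotbek and L.~Darondeau, \emph{Complete intersection varieties
  with ample cotangent bundles}, Invent. Math. \textbf{212} (2018).

\bibitem[BR90]{BR90} P.~Br\"uckmann and H.-G. Rackwitz, \emph{$T$-symmetrical tensor
  forms on complete intersections}, Math. Ann. \textbf{288} (1990).

\bibitem[Bru03]{Bru03} M.~Brunella, \emph{Subharmonic variation of the leafwise
  Poincar\'e metric}, Invent. Math. \textbf{152} (2003).

\bibitem[DR24]{DR24} L.~Darondeau and E.~Rousseau, \emph{Quasi-positive orbifold
  cotangent bundles: pushing further an example by Junjiro Noguchi}, \'Epijournal
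  G\'eom. Alg\'ebrique \textbf{8} (2024).

\bibitem[DK93]{DK93} I.~Dolgachev and M.~Kapranov, \emph{Arrangements of hyperplanes
  and vector bundles on $\P^n$}, Duke Math. J. \textbf{71} (1993).

\bibitem[FFS14]{FFS14} O.~Fujino, T.~Fujisawa and M.~Saito, \emph{Some remarks on the
  semipositivity theorems}, Publ. Res. Inst. Math. Sci. \textbf{50} (2014).

\bibitem[Fuj78]{Fuj78} T.~Fujita, \emph{On K\"ahler fiber spaces over curves}, J. Math.
  Soc. Japan \textbf{30} (1978).

\bibitem[Gri70]{Gri70} P.~Griffiths, \emph{Periods of integrals on algebraic manifolds,
  III}, Publ. Math. IH\'ES \textbf{38} (1970).

\bibitem[Har71]{Har71} R.~Hartshorne, \emph{Ample vector bundles on curves}, Nagoya
  Math. J. \textbf{43} (1971).

\bibitem[Jab09]{Jab09} K.~Jabbusch, \emph{Positivity of cotangent bundles}, Michigan
  Math. J. \textbf{58} (2009).

\bibitem[Kaw81]{Kaw81} Y.~Kawamata, \emph{Characterization of abelian varieties},
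  Compositio Math. \textbf{43} (1981).

\bibitem[Kaw82]{Kaw82} Y.~Kawamata, \emph{Kodaira dimension of algebraic fiber spaces
  over curves}, Invent. Math. \textbf{66} (1982).

\bibitem[KKMS73]{KKMS73} G.~Kempf, F.~Knudsen, D.~Mumford and B.~Saint-Donat,
  \emph{Toroidal embeddings I}, Lecture Notes in Math., vol.~339, Springer, 1973.

\bibitem[Laz04]{Laz04} R.~Lazarsfeld, \emph{Positivity in algebraic geometry II},
  Springer, 2004.

\bibitem[Sak79]{Sak79} F.~Sakai, \emph{Symmetric powers of the cotangent bundle and
  classification of algebraic varieties}, Algebraic geometry (Copenhagen, 1978),
  Lecture Notes in Math., vol.~732, Springer, 1979.

\bibitem[Sch86]{Sch86} M.~Schneider, \emph{Complex surfaces with negative tangent
  bundle}, Complex analysis and algebraic geometry (G\"ottingen, 1985), Lecture Notes
  in Math., vol.~1194, Springer, 1986.

\bibitem[Sch92]{Sch92} M.~Schneider, \emph{Symmetric differential forms as embedding
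  obstructions and vanishing theorems}, J. Algebraic Geom. \textbf{1} (1992).

\bibitem[Schu12]{Schu12} G.~Schumacher, \emph{Positivity of relative canonical bundles
  and applications}, Invent. Math. \textbf{190} (2012).

\bibitem[Ste76]{Ste76} J.~Steenbrink, \emph{Limits of Hodge structures}, Invent. Math.
  \textbf{31} (1976).

\bibitem[Vie83]{Vie83} E.~Viehweg, \emph{Weak positivity and the additivity of the
  Kodaira dimension for certain fibre spaces}, Algebraic varieties and analytic
  varieties (Tokyo, 1981), Adv. Stud. Pure Math., vol.~1, 1983.

\bibitem[VZ02]{VZ02} E.~Viehweg and K.~Zuo, \emph{Base spaces of non-isotrivial
  families of smooth minimal models}, Complex geometry (G\"ottingen, 2000), Springer,
  2002, pp.~279--328.

\bibitem[Xie18]{Xie18} S.-Y. Xie, \emph{On the ampleness of the cotangent bundles of
  complete intersections}, Invent. Math. \textbf{212} (2018).

\end{thebibliography}

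\end{document}
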